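# Participation Characterizes Kemeny's Rule and Maximal Lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** With four or more candidates, every voting rule that elects Condorcet winners sometimes rewards a voter for abstaining (Moulin, 1988). This no-show paradox can be avoided by returning a ranking, as Kemeny's rule does, or a lottery, as maximal lotteries do. We show that immunity to the paradox characterizes both rules, for any number of candidates. Among Condorcet extensions that are neutral, pairwise, homogeneous, and continuous, Kemeny's rule is the only locally stable ranking rule that satisfies participation, and maximal lotteries form the only composition-consistent probabilistic rule that does. Participation is required only of individual voters, and neither result uses reinforcement, on which the classical characterizations of these rules rest. When voters can have real weights, we also characterize Kemeny's rule without assuming that it depends only on majority margins.

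## 1 Introduction

Condorcet's principle says that a candidate who wins every pairwise majority comparison should be elected. It conflicts with two basic requirements on how outcomes respond to changes in the electorate. *Reinforcement* asks that an outcome chosen by two separate electorates also be chosen when they vote together. *Participation* asks that no voter gain by staying home. No Condorcet extension satisfies the former (Young and Levenglick, 1978), and none satisfies the latter once there are four candidates (Moulin, 1988). Even much weaker forms of participation lead to impossibilities (Holliday, 2026).

Brandt, Dong, and Peters (2025) showed that for three candidates, participation instead identifies a rule: every homogeneous Condorcet extension that satisfies it refines maximin, the rule Condorcet himself proposed. They point out that their arguments stop at three candidates, and that many different rules generalize three-candidate maximin. This leaves open what participation recommends to a follower of Condorcet when there are more candidates.

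For reinforcement, the corresponding question has a well-known answer. The conflict disappears if the outcome is a ranking or a lottery, and in each case reinforcement singles out one rule. For rankings, it is the rule of Kemeny (1959), whose top candidates are the maximin winners when there are three candidates. Young and Levenglick (1978) characterized it by neutrality, reinforcement, and a Condorcet condition. Young (1988) gave a second characterization based on reinforcement and *local stability*, which says that any contiguous part of the collective ranking would also be chosen on its own. For lotteries, reinforcement leads to the maximal lotteries of Kreweras (1965) and Fishburn (1984). Brandl, Brandt, and Seedig (2016) characterized them by a form of reinforcement together with *composition-consistency*, a condition on the treatment of clones (see also Brandl and Brandt, 2026).

In this paper, we prove that participation leads to the same two rules. Call a rule *regular* if it is neutral, pairwise, homogeneous, and continuous.

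- Kemeny's rule is the only regular and locally stable Condorcet extension that satisfies participation (Theorem 1). For weighted electorates, pairwiseness can be dropped if local stability is required in both directions (Theorem 2).
- Maximal lotteries form the only regular and composition-consistent Condorcet extension that satisfies participation (Theorem 3).

| Outcome | Condorcet and reinforcement | Condorcet and participation |
|---|---|---|
| candidate | impossible | maximin for three candidates, impossible for more |
| ranking | Kemeny's rule | **Kemeny's rule** |
| lottery | maximal lotteries | **maximal lotteries** |

*Table 1: The two requirements compared. Each characterization uses further axioms. The bold entries are proved here.*

That both rules satisfy participation is known, and our contribution is uniqueness. The closest earlier result is due to Brandl, Brandt, and Hofbauer (2019). They characterize maximal lotteries on a fixed agenda, without pairwiseness or continuity, using a group version of participation in which the utilities of all abstainers are *added up*. Our axiom concerns one voter at a time and makes no interpersonal comparisons. Brandl, Brandt, and Stricker (2022) use a weaker notion of participation than ours, but only to select among Fishburn's maximal lottery schemes. For rankings, Can and Storcken (2013) characterize Kemeny's rule by a monotonicity condition, but they retain reinforcement. Lederer, Peters, and Wąs (2024) study participation for ranking rules and show that the Squared Kemeny rule satisfies it.

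The usual proofs based on reinforcement separate convex sets of profiles by hyperplanes. Participation does not yield convexity. In fact, on any fixed agenda of at least four candidates, it is satisfied by small non-linear perturbations of Kemeny's rule. We therefore make many copies of the candidates, so that each single ballot can carry the average opinion of a whole group. We then add a large background electorate that prevents the rule from treating the copies independently. In this way, a failure of optimality, however small, becomes a no-show paradox for one voter.

Section 2 introduces the model. Section 3 treats rankings, and Section 4 treats lotteries.

## 2 Preliminaries

An *agenda* $A$ is a non-empty finite subset of an infinite set of candidates. A *ranking* is a linear order on an agenda. A *profile* $P$ assigns a ranking of $A$ to each voter in a non-empty finite subset of $\mathbb N$. We write $P+P'$ for the union of profiles on disjoint electorates, $nP$ for an $n$-fold copy of $P$, $P_{-j}$ for $P$ without voter $j$, and $P|_I$ for the restriction of $P$ to $I\subseteq A$.

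The *margin* $m_{x,y}$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. The margins form a skew-symmetric matrix $M(P)$, whose *margin graph* has an edge $x\to y$ whenever $m_{x,y}>0$. All matrices below are skew-symmetric. By the construction of McGarvey (1953), every non-zero matrix with even entries is induced by a profile with at most $\sum_{\{x,y\}}|m_{x,y}|$ voters. The zero matrix is induced by two opposite voters.

We identify a ranking $v$ with the margin matrix of a single voter who reports $v$. We write $\|X\|$ for the largest absolute entry of $X$, and
$$\langle X,X'\rangle=\sum_{\{x,y\}\subseteq A}X_{x,y}X'_{x,y}.$$
If $d(r,v)$ is the *swap distance*, the number of pairs on which two rankings disagree, then $\langle r,v\rangle=\binom{|A|}{2}-2d(r,v)$.

We consider two kinds of *rules*, each defined on all profiles over all agendas.

- A *social preference function* (SPF) returns a non-empty set of rankings. A voter with ranking $v$ weakly prefers $r'$ to $r$ if $r'$ is at least as close to $v$, that is, if $\langle r'-r,v\rangle\ge0$.
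- A *probabilistic social choice function* (PSCF) returns a non-empty, closed, and convex set of lotteries over the agenda. A voter with ranking $v$ weakly prefers $q$ to $p$ if $q^{\top}vp\ge0$. This means that an independent draw from $q$ is at least as likely to be better than a draw from $p$ as it is to be worse. This *pairwise comparison* extension is the one used by Brandl et al. (2019).

**Definition 1** (Participation). A rule $f$ satisfies *participation* if, for every profile $P$ with at least two voters, every voter $j$ weakly prefers each outcome in $f(P)$ to each outcome in $f(P_{-j})$.

Thus, abstaining is never profitable, however ties are broken. For rules that return a single outcome, this is Moulin's axiom. In the presence of ties, it is stronger than the optimist participation of Brandt et al. (2025).

A rule $f$ is *regular* if it has the following four properties.

- It is *neutral*: renaming the candidates by a bijection between agendas renames the outcomes accordingly.
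- It is *pairwise*: $f(P)$ depends only on $M(P)$.
- It is *homogeneous*: $f(nP)=f(P)$ for all $n\ge1$.
- It is *continuous*: for all $P$ and $\varepsilon>0$ there is $n_0$ such that, whenever $P'$ has at most $n/n_0$ voters, every outcome in $f(nP+P')$ is within distance $\varepsilon$ of an outcome in $f(P)$.

We measure distance by $d$ for rankings and by the $\ell_1$-norm for lotteries. For SPFs, the conclusion of continuity is just $f(nP+P')\subseteq f(P)$. This is the axiom of Young (1975), strengthened so that the threshold depends on $P'$ only through its size.

For a regular rule $f$ and a rational matrix $M$, let $f(M)$ be the output on any profile whose margin matrix is a positive multiple of $M$. This is well defined by pairwiseness and homogeneity.

**Lemma 1.** *Let $f$ be regular. For every rational $M$ and $\varepsilon>0$, there is $\rho>0$ such that, for all rational $X$ with $\|X\|\le\rho$, every outcome in $f(M+X)$ is within distance $\varepsilon$ of an outcome in $f(M)$.*

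*Proof.* Choose a positive integer $c$ and a profile $P$ with $M(P)=cM$, and let $n_0$ be given by continuity. For $X\neq0$, choose $n$ such that $ncX$ has even entries. Then $ncX$ is induced by a profile $P'$ with at most $|A|^2nc\|X\|$ voters, and $f(M+X)=f(nP+P')$. So $\rho=1/(n_0c|A|^2)$ suffices. ∎

## 3 Rankings

*Kemeny's rule* returns the rankings with the smallest total swap distance to the voters:
$$K(P)=\arg\max_r\,\langle r,M(P)\rangle .$$

Following Young and Levenglick (1978), an SPF $F$ is a *Condorcet extension* if, whenever $x$ is immediately above $y$ in some $r\in F(P)$, the following hold.

- We have $m_{x,y}\ge0$.
- If $m_{x,y}=0$, then the ranking obtained by swapping $x$ and $y$ is also in $F(P)$.

An *interval* of a ranking is a set of consecutively ranked candidates.

**Definition 2** (Local stability, Young, 1988). An SPF $F$ is *locally stable* if $r|_I\in F(P|_I)$ for every $r\in F(P)$ and every interval $I$ of $r$.

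This axiom is also known as local independence of irrelevant alternatives. Before using it, we record some consequences of the other axioms.

**Lemma 2.** *Let $F$ be a regular Condorcet extension that satisfies participation, and let $M$ be rational.*

1. *If $r\in F(M)$ and $r'\in F(M+tv)$ for a ranking $v$ and a rational $t>0$, then $\langle r'-r,v\rangle\ge0$. In particular, $F(M+tr)=\{r\}$.*
2. *If $r\in F(M)$ and $r'$ differs from $r$ only on pairs with margin zero, then $r'\in F(M)$.*
3. *If the margin graph of $M$ is acyclic, then every $r\in F(M)$ agrees with all of its edges.*

*Proof.* For (1), scale so that $M$ has even entries and $t$ is an integer, and add $t$ voters one at a time. For (2), transform $r$ into $r'$ by adjacent swaps of pairs on which they differ.

For (3), suppose that some $r\in F(M)$ ranks $x$ above $y$ although $y\to x$. Choose $r$, $x$, and $y$ so that $x$ and $y$ are as close as possible. They are not adjacent, and every other edge within the interval from $x$ to $y$ points downward.

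Let $z$ be the highest candidate in this interval that is not reachable from $x$ by a directed path, where $x$ itself counts as reachable. Such a candidate exists because $y$ is not reachable. No candidate above $z$ in the interval has an edge to $z$. If $z\ne y$, then $z$ is tied with all of them and can be moved above $x$. If $z=y$, then it can be swapped with its predecessor. In both cases, (2) yields a chosen ranking in which $x$ and $y$ are closer, a contradiction. ∎

### 3.1 A Switch Between Two Rankings

Suppose that a rule chooses $r$ although the voters are, in total, closer to $r^*$. With many copies of the agenda, a single voter can be given this aggregate preference. This alone produces no paradox, because the rule may decide each copy separately. The following construction makes it decide all copies at once.

Fix distinct rankings $r$ and $r^*$ of $A$. Let $y$ be the top candidate of $r^*$, let $A^-=A\setminus\{y\}$, and let $r^-=r^*|_{A^-}$. For a multiple $k$ of four, let $\hat A$ consist of disjoint copies $A_1,\dots,A_k$ of $A$, called *blocks*, and two further candidates $u$ and $w$. A subscript $j$ denotes the copy of a candidate, set, or ranking in block $j$. Listing candidates from top to bottom, define
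$$R=w\;\,r_1\;r_2\cdots r_k\;\,u\qquad\text{and}\qquad R^*=y_1\cdots y_k\;\,u\;\,w\;\,r^-_1\cdots r^-_k .$$
On each block, $R$ agrees with $r$ and $R^*$ agrees with $r^*$.

Assign *level* $0$ to $w$, level $j$ to the members of $A_j$, and level $k+1$ to $u$. We use three margin graphs on $\hat A$, in which all edges have weight one.

- The *frame* $B$ has the edges $y_j\to u$ and $w\to x_j$, for all $j$ and all $x\in A^-$.
- The *switch* $E$ has the single edge $u\to w$.
- The graph $Y$ has an edge from each candidate to each candidate of larger level, except for $w\to u$.

Every edge of $B$ is an edge of $Y$.

**Lemma 3.** *Let $F$ be a locally stable Condorcet extension, and let $W$ be a profile on $\hat A$ such that*

1. *every ranking in $F(W)$ agrees with all edges of $B$,*
2. *the margin of $W$ is positive on every edge of $Y$, and*
3. *$F(W|_{A_j})=\{r_j\}$ and $F(W|_{A_j^-})=\{r_j^-\}$ for all $j$.*

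*Then $F(W)\subseteq\{R,R^*\}$.*

*Proof.* Let $s\in F(W)$. By (2) and the Condorcet condition, the level never decreases from one position of $s$ to the next, except possibly from $u$ to $w$.

If $u$ is not immediately above $w$, then $s$ is sorted by level. So every block is an interval, and local stability and (3) give $s=R$.

Otherwise, (1) places all $y_j$ above $u$ and all members of the sets $A_j^-$ below $w$. Both of these parts of $s$ are sorted by level. So every $A_j^-$ is an interval, and local stability and (3) give $s=R^*$. ∎

Next, we construct voters whose preference between $R$ and $R^*$ is essentially the sum of $k$ given preferences between $r$ and $r^*$.

**Lemma 4.** *For all rankings $v_1,\dots,v_k$ of $A$, there are rankings $V^+$ and $V^-$ of $\hat A$ that order block $j$ according to $v_j$, for every $j$, and have the following properties. On all pairs that are not inside a block, $V^++V^-$ equals $-2E$. Moreover,*
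$$\langle R^*-R,V^\pm\rangle=\sum_{j=1}^k\langle r^*-r,v_j\rangle-2 .$$

*Proof.* Since $k$ is a multiple of four, some ordering $\pi$ of the blocks inverts exactly half of the pairs $j<j'$. Let $V^+$ list the blocks as intervals in the order $\pi$, and let $V^-$ list them in the opposite order. In both, insert $w$ immediately above $u$ between the two middle blocks. The first property follows.

Outside the blocks, $R$ and $R^*$ differ on $\{u,w\}$ and on three families of pairs:

- $\{x_j,y_{j'}\}$ with $x\in A^-$ and $j<j'$,
- $\{w,y_j\}$ for all $j$, and
- $\{x_j,u\}$ with $x\in A^-$, for all $j$.

Each of $V^+$ and $V^-$ agrees with $R$ on exactly half of each family, so these families contribute zero. The pair $\{u,w\}$ contributes $-2$. ∎

### 3.2 Characterization of Kemeny's Rule

**Theorem 1.** *Kemeny's rule is the only regular and locally stable Condorcet extension that satisfies participation.*

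The proof starts from a profile in which the switch is strong enough to force $R^*$. We then add voters who all prefer $R^*$ to $R$, but who together reverse the switch.

*Proof.* It is immediate from its definition that $K$ is a regular and locally stable Condorcet extension. For participation, let $r\in K(M)$ and $r'\in K(M+v)$. Adding $\langle r-r',M\rangle\ge0$ and $\langle r'-r,M+v\rangle\ge0$ gives $\langle r'-r,v\rangle\ge0$.

Now let $F$ satisfy the axioms. We first show that $F$ refines $K$. Suppose not, and choose a smallest agenda $A$ with a matrix $M$ and a ranking $r\in F(M)\setminus K(M)$.

*Step 1: Removing ties.* Add a small multiple of $r$ to $M$. By Lemma 2(1), we then have $F(M)=\{r\}$, and $r$ is still not a Kemeny ranking. Next, choose $r^*\in K(M)$ and add a much smaller multiple of $r^*$. By Lemmas 1 and 2(1), we may thus assume that
$$F(M)=\{r\},\qquad K(M)=\{r^*\},\qquad r\ne r^*.$$
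In the notation of Section 3.1, $K(M|_{A^-})=\{r^-\}$. Since $A$ is smallest, also $F(M|_{A^-})=\{r^-\}$.

After scaling, $M$ is induced by a profile $v_1,\dots,v_k$ that is a four-fold copy of another profile. So $k$ is a multiple of four, and $\langle r^*-r,M\rangle\ge4$.

*Step 2: The new voters.* Apply Lemma 4 to each of the $k$ cyclic shifts of $(v_1,\dots,v_k)$. This gives $2k$ rankings of $\hat A$, each of which satisfies
$$\langle R^*-R,V\rangle=\langle r^*-r,M\rangle-2>0. \tag{1}$$
Their sum is $2G-2kE$, where $G$ equals $M$ inside each block and zero elsewhere.

*Step 3: The initial profile.* The graph $B$ is acyclic. By Lemmas 1 and 2(3), we can fix an integer $\Gamma>0$ such that every ranking in $F(\Gamma B+X)$ agrees with $B$ whenever $\|X\|\le4+2\|M\|$.

The graph of $\Gamma B+E$ is acyclic too. By the same lemmas, we can then fix a rational $\lambda\in(0,1]$ such that every ranking chosen at
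$$W_0=\Gamma B+E+\lambda(G+Y)$$
places $u$ above $w$.

*Step 4: Adding the voters.* Let $L$ be a large integer. Starting from $W_0$, perform $L$ rounds. In each round, add the $2k$ rankings from Step 2 one after another, each with weight $1/(kL)$. After $\ell$ complete rounds and possibly part of the next, the matrix is
$$W=\Gamma B+\Bigl(1-\frac{2\ell}{L}\Bigr)E+\Bigl(\lambda+\frac{2\ell}{kL}\Bigr)G+\lambda Y+S,\qquad \|S\|\le\frac2L .$$

For large enough $L$, all these matrices satisfy the conditions of Lemma 3.

1. The first condition holds because $\|W-\Gamma B\|\le4+2\|M\|$.
2. The second holds because the margin on each edge of $Y$ is at least $\lambda-2/L$.
3. On each block, $W$ is a positive multiple of a matrix within $2/(\lambda L)$ of $M$. So the third condition follows from neutrality, Step 1, and Lemma 1 applied to $M$ and $M|_{A^-}$.

Hence $F(W)\subseteq\{R,R^*\}$ throughout. By Step 3, $F(W_0)=\{R^*\}$. By inequality (1) and Lemma 2(1), the output remains $\{R^*\}$ after each addition. But after the last round, the margin of $u$ over $w$ is $-1$, while $R^*$ places $u$ immediately above $w$. This contradicts the Condorcet condition, so $F$ refines $K$.

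Finally, let $M$ be arbitrary and $r\in K(M)$. For every rational $t>0$, we have $K(M+tr)=\{r\}$ and therefore $F(M+tr)=\{r\}$. Lemma 1 gives $r\in F(M)$. Thus $F=K$. ∎

None of participation, neutrality, and local stability can be dropped. To see this, consider rules of the form $K(\Phi(M))$, where $\Phi$ preserves the signs of all margins. Such a rule satisfies participation if the matrix $D=\Phi(M+v)-\Phi(M)-v$ always has $\sum_{\{x,y\}}|D_{x,y}|<1$. Indeed, the argument given for $K$ then yields $\langle r'-r,v\rangle>-2$, and this quantity is an even integer.

- Cubing every margin gives a rule that satisfies all axioms except participation.
- Multiplying the margin of one fixed pair of candidates by $3/2$ gives a rule that satisfies all axioms except neutrality.
- Replacing $m_{x,y}$ by $m_{x,y}+\operatorname{sgn}(m_{x,y})\,\mu/|A|^2$, where $\mu=\min_{a\ne b}|m_{a,b}|$, gives a rule that satisfies all axioms except local stability. Here $\|D\|\le1/|A|^2$.

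The second rule differs from $K$ on a three-cycle with equal margins that contains the fixed pair. For the other two, take $m_{a,b}=m_{a,c}=1$, $m_{d,a}=2$, and $m_{b,c}=m_{b,d}=m_{c,d}=3$. Kemeny's rule returns $abcd$ and $bcda$. The first rule returns only $bcda$, and the third only $abcd$. Further candidates can be added at the bottom with margins of $3$. So on every fixed agenda with at least four candidates, the remaining axioms admit other rules, and some condition linking different agendas is needed.

### 3.3 Proof Without Pairwiseness

In Young's characterization, dependence on margins is a conclusion rather than an assumption. We can achieve the same when voters may have real weights.

A *weighted profile* assigns a non-negative real weight to each ranking, with positive total weight. Neutrality and the Condorcet condition are defined as before. Homogeneity now means invariance under scaling. Continuity means that $F(Q)\subseteq F(P)$ for all $Q$ in a neighborhood of $P$. Participation compares $P$ with $P+tv$, for any ranking $v$ and any real $t>0$.

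We call $F$ *strongly locally stable* if the following holds for every $r\in F(P)$ and every interval $I$ of $r$: reordering $I$ according to a ranking $s$ yields a member of $F(P)$ if and only if $s\in F(P|_I)$. Kemeny's rule has all these properties. Lemmas 2 and 3 hold in this setting with the same proofs, reading weighted profiles for matrices.

**Theorem 2.** *On weighted profiles, Kemeny's rule is the only neutral, homogeneous, continuous, and strongly locally stable Condorcet extension that satisfies participation.*

*Proof.* As before, it suffices to show that any such $F$ refines $K$. Take a counterexample $P$ on a smallest agenda $A$. As in Step 1 above, we may assume that $F(P)$ and $K(P)=\{r^*\}$ are distinct singletons. By continuity, we may also assume that all rankings have positive weight.

*Step 1: Finding a tie.* The set of all $t\ge0$ with $F(P+tr^*)\ne\{r^*\}$ contains $0$. It is closed by continuity and bounded by Lemma 2(3). At its maximum, continuity shows that $r^*$ is chosen as well. Replacing $P$ by this profile and rescaling, we obtain a profile of total weight one with
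$$K(P)=\{r^*\}\qquad\text{and}\qquad\{r,r^*\}\subseteq F(P)\quad\text{for some } r\ne r^*.$$
For small $\varepsilon>0$, the profile $P_\varepsilon=P+\varepsilon r$ satisfies $F(P_\varepsilon)=\{r\}$ and $K(P_\varepsilon)=\{r^*\}$. Since $A$ is smallest, $F(P_\varepsilon|_{A^-})=\{r^-\}$. Moreover, there is $e>0$ such that, for all small $\varepsilon$, the average of $\langle r^*-r,v\rangle$ under $P_\varepsilon$ is at least $e$. Fix a multiple $k$ of four with $ke>|A|!\,|A|^2+2$.

*Step 2: The new voters.* Divide $[0,1)$ into intervals, one for each ranking, with lengths proportional to the weights in $P_\varepsilon$. For $\tau\in[0,1)$, let $v_j$ be the ranking at the point $\tau+j/k$ modulo $1$. The number of occurrences of each ranking among $v_1,\dots,v_k$ is within one of $k$ times its share. Hence $\sum_j\langle r^*-r,v_j\rangle>2$.

Apply Lemma 4, and average the two resulting rankings over $\tau$. This gives a profile $Z$ of total weight one in which every voter strictly prefers $R^*$ to $R$. Its restriction to each block is proportional to $P_\varepsilon$, and its margins outside the blocks are $-E$.

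*Step 3: The initial profile.* For each ranking $v$ of $A$, give weight $P(v)/2$ to each of the two rankings that order every block by $v$ and list the blocks as $1,\dots,k$ or as $k,\dots,1$. All margins between different blocks are then zero. Some ranking $\sigma$ and its reverse $\bar\sigma$ both have positive weight.

We now insert $u$ and $w$. If half of each voter type puts $uw$ at the top and the other half puts $wu$ at the bottom, all new margins are zero. On the other hand, given any pair that contains $u$ or $w$, we can extend $\sigma$ and $\bar\sigma$ so that they agree on this pair, in a prescribed direction, and disagree on all other pairs.

Using small amounts of $\sigma$ and $\bar\sigma$ in this second way, we obtain $\gamma>0$ and profiles $Q_\delta$ for $0\le\delta\le\gamma$. They depend continuously on $\delta$, restrict to $P$ on every block, and have margins $\gamma B+\delta E$ outside the blocks.

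Every ranking in $F(Q_0)$ agrees with $B$. Indeed, if $w$ were below a member of some $A_j^-$, we could move it up past tied candidates until it is immediately below one. This would violate the Condorcet condition. The argument for $u$ is symmetric. By continuity, we can fix $\delta>0$ so that all chosen rankings agree with $B$ whenever weight at most $3\delta$ is added to $Q_\delta$.

We claim that every ranking in $F(Q_\delta)$ places $u$ above $w$. Suppose that one does not. Since it agrees with $B$, sorting it by level while keeping the order inside each block changes only tied pairs. The sorted ranking is therefore chosen. By strong local stability, we can then reorder every block according to $r^*$. The result differs only on tied pairs from $y_1\cdots y_k\,w\,u\,r_1^-\cdots r_k^-$, which is thus chosen too. This is impossible because $m_{u,w}=\delta>0$.

By continuity, we can fix a small $\varepsilon\in(0,\delta]$ such that every ranking chosen at $W_0=Q_\delta+\varepsilon R$ places $u$ above $w$.

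*Step 4: Adding the voters.* Add $2\delta Z$ to $W_0$ in $L$ equal portions, each one ranking at a time. In every intermediate profile, the chosen rankings agree with $B$, and the margins on the edges of $Y$ are at least $\varepsilon-2\delta/L$. The restriction to each block is $cP_\varepsilon$, for some $c\ge1$, plus a profile of weight at most $2\delta/L$.

For large $L$, Lemma 3 therefore applies throughout. The output starts as $\{R^*\}$ and remains so by participation. At the end, however, $m_{u,w}=\delta-\varepsilon-2\delta<0$, a contradiction. ∎

## 4 Lotteries

A lottery $p$ is *maximal* if no candidate has a positive expected margin over it. The PSCF that returns all maximal lotteries is
$$\mathit{ML}(P)=\{p : (M(P)\,p)_y\le0\text{ for all }y\in A\}.$$
A PSCF is a *Condorcet extension* if it returns only the degenerate lottery on $y$ whenever $m_{y,z}>0$ for all $z\ne y$.

A *component* of a profile is a non-empty set $C$ that is an interval in every voter's ranking. Let $c\in C$ and $A'=(A\setminus C)\cup\{c\}$. For lotteries $p$ on $A'$ and $q$ on $C$, let $p\times_c q$ be the lottery obtained from $p$ by dividing the probability of $c$ among $C$ according to $q$.

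**Definition 3** (Composition-consistency, Laffond, Lainé, and Laslier, 1996; Brandl et al., 2016). A PSCF $f$ is *composition-consistent* if, for every component $C$ of $P$ and every $c\in C$,
$$f(P)=\{p\times_c q : p\in f(P|_{A'}),\ q\in f(P|_C)\}.$$

### 4.1 Forcing Uniform Lotteries

Call $C$ a component of a *matrix* if all its members have the same margin over each candidate outside $C$.

**Lemma 5.** *Let $f$ be a regular and composition-consistent Condorcet extension that satisfies participation.*

1. *The equation in Definition 3 holds for components of rational matrices.*
2. *For every power $n$ of three, there is an integer matrix $C_n$ on $n$ candidates at which $f$ returns only the uniform lottery.*

*Proof.* For (1), scale $M$ so that its entries are even, and take profiles inducing $M|_{A'}$ and $M|_C$. Replace each voter of the first profile by two voters who expand $c$ into $C$ in opposite orders. Replace each voter of the second by two voters, one of whom puts $A\setminus C$ above $C$, while the other puts it below $C$ in the opposite order. The union of the resulting profiles induces $2M$ and has $C$ as a component.

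For (2), let $C_3$ be the cycle $m_{a,b}=m_{b,c}=m_{c,a}=1$, which is induced by three voters, and let $p\in f(C_3)$. Adding a voter with ranking $bac$ gives $m_{a,b}=m_{a,c}=0$. An arbitrarily small perturbation now makes $a$ the Condorcet winner. By Lemma 1 and because outputs are closed, the degenerate lottery on $a$ is chosen after this voter joins. Participation therefore gives $p_c\ge p_b$. Rotating the argument gives $p_a\ge p_c$ and $p_b\ge p_a$, so $p$ is uniform.

To obtain $C_{3n}$, replace each candidate of $C_n$ by a component that is a copy of $C_3$, and apply (1). ∎

### 4.2 Characterization of Maximal Lotteries

**Theorem 3.** *$\mathit{ML}$ is the only regular and composition-consistent Condorcet extension that satisfies participation.*

As in the arguments of Moulin (1988) and Brandl et al. (2019), we add voters until a Condorcet winner appears. The difficulty is that these voters have different preferences, and that preferences over lotteries can be cyclic. Their individual inequalities therefore cannot simply be chained. We use clones to make all of them behave, almost exactly, like expected utility maximizers with the *same* utility function.

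*Proof.* $\mathit{ML}$ is a composition-consistent Condorcet extension (Brandl et al., 2016). It is clearly neutral, pairwise, and homogeneous, and it is continuous because its graph is closed and the simplex is compact. For participation, we recall the argument of Brandl et al. (2019): if $p\in \mathit{ML}(M)$ and $q\in \mathit{ML}(M+v)$, then
$$q^\top vp=q^\top(M+v)p+p^\top Mq\ge0.$$

Now let $f$ satisfy the axioms, and suppose that some $p\in f(M)$ is not maximal. After scaling, $M$ has even entries and $(Mp)_y>2$ for some candidate $y$.

*Step 1: A utility function.* Let $h_y=0$, and let $h_z=m_{y,z}/2-1$ for $z\ne y$. Define the matrix $H$ by $H_{x,z}=h_x-h_z$. In $M+2H$, candidate $y$ beats every other candidate by a margin of $2$. So $f(M+2H)$ contains only the degenerate lottery on $y$. On the other hand,
$$\Delta:=h\cdot p-h_y\ \ge\ (Mp)_y/2-1\ >\ 0 .$$
Adding a constant to $h$ changes neither $H$ nor $\Delta$. We may thus assume that $h$ takes values in $\{0,\dots,T\}$, where $T$ is a power of three. Fix another power of three $k>6T^2/\Delta$.

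*Step 2: Cloning.* Replace each $x\in A$ by the class of clones $(x,i,\ell)$ with $0\le i<T$ and $1\le\ell\le k$. For a lottery $q$ on $A$, let $\hat q$ spread each probability $q_x$ uniformly over the class of $x$. For a matrix $X$ on $A$, let $\hat X$ have entry $X_{x,z}$ between every clone of $x$ and every clone of $z$. Let $B$ equal $C_{Tk}$ inside each class and zero between classes. Applying Lemma 5 to one class after another gives
$$f(NB+\hat X)=\{\hat q:q\in f(X)\}\qquad\text{for all rational } X \text{ and all integers }N>0. \tag{2}$$

*Step 3: The new voters.* For $0\le t<T$, let
$$S_t=\{(x,i,\ell): (i+t)\bmod T<h_x\}.$$
Let $V_t^+$ rank $S_t$ above its complement and sort each of these two sets by increasing $\ell$, breaking ties arbitrarily. Let $V_t^-$ also rank $S_t$ above its complement, but reverse the order inside both sets.

These two voters cancel on all pairs that are not separated by $S_t$. Each clone of $x$ belongs to exactly $h_x$ of the sets $S_t$. Hence
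$$\sum_{t=0}^{T-1}(V_t^++V_t^-)=2\hat H. \tag{3}$$

Let $V$ be one of the two rankings for $S_t$, and draw two clones independently from $\hat q$ and $\hat q'$. They belong to $S_t$ with probabilities $h\cdot q/T$ and $h\cdot q'/T$, respectively. So the draws in which exactly one of them belongs to $S_t$ contribute $(h\cdot q-h\cdot q')/T$ to $\hat q^\top V\hat q'$.

The $\ell$-coordinates of the two clones are uniform, independent of each other, and independent of membership in $S_t$. The remaining draws therefore cancel in expectation, except when these coordinates coincide, which has probability $1/k$. Thus
$$\Bigl|\hat q^\top V\hat q'-\frac{h\cdot q-h\cdot q'}{T}\Bigr|\le\frac1k. \tag{4}$$

*Step 4: Adding the voters.* Enumerate the new rankings as $V_1,\dots,V_{2T}$. For a large even integer $N$, let
$$W_j=NB+\hat M+V_1+\dots+V_j\qquad(0\le j\le2T).$$
The matrix $W_0$ has even entries, so these matrices are induced by profiles that grow by one voter at a time.

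By (2), we can choose $s_0=\hat p\in f(W_0)$. For $j\ge1$, choose any $s_j\in f(W_j)$. By (2), (3), and Step 1, $s_{2T}$ is uniform on the clones of $y$.

As $N$ grows, $W_j/N$ tends to $B$ for every $j$. By Lemma 1 and (2) with $X=0$, we can take $N$ so large that each $s_j$ is within distance $1/k$ of $\hat q_j$, for some lottery $q_j$ on $A$. We take $q_0=p$ and let $q_{2T}$ be the degenerate lottery on $y$. Participation and (4) now give
$$0\ \le\ s_j^\top V_js_{j-1}\ \le\ \hat q_j^{\top} V_j\hat q_{j-1}+\frac2k\ \le\ \frac{h\cdot q_j-h\cdot q_{j-1}}{T}+\frac3k .$$
Summing over $j$ yields $0\le-\Delta/T+6T/k$, which contradicts the choice of $k$. So $f$ refines $\mathit{ML}$.

*Step 5: All maximal lotteries are chosen.* Let $M$ be any rational matrix, and let $p$ be a vertex of the polytope $\mathit{ML}(M)$. Choose a rational vector $h$ such that $p$ uniquely maximizes $h\cdot p$ on this polytope, and again let $H_{x,z}=h_x-h_z$. For each $n$, pick $q_n\in f(M+H/n)$. This lottery is maximal for $M+H/n$. Since $q_n^\top Mp\le0$, we get
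$$h\cdot q_n-h\cdot p=q_n^\top Hp\ge0.$$
Every accumulation point of $(q_n)$ lies in $\mathit{ML}(M)$, so $q_n\to p$. By Lemma 1 and closedness, $p\in f(M)$. Since $f(M)$ is convex, it equals $\mathit{ML}(M)$. ∎

Convexity of outputs is used only in the last step. Without it, the axioms still imply that every chosen lottery is maximal. Participation cannot be dropped: applying $\mathit{ML}$ to the cubed margins satisfies all other axioms and gives different lotteries on three-cycles with unequal margins.

## 5 Conclusion

We have shown that the two known ways of reconciling Condorcet's principle with participation, Kemeny's rule and maximal lotteries, are unique under standard assumptions. Together with the characterization of maximin by Brandt et al. (2025), this gives participation a constructive role for every number of candidates. It also gives both rules a justification that rests on the incentives of individual voters. For rankings, this comes at a computational price. Finding a Kemeny ranking is NP-hard (Bartholdi, Tovey, and Trick, 1989), so unless P = NP, no regular and locally stable Condorcet extension that satisfies participation can find one of its rankings in polynomial time.

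Our proofs use arbitrarily large agendas and, except for Theorem 2, assume pairwiseness. We do not know whether pairwiseness can be removed for finite electorates, or whether homogeneity and continuity are needed. We also leave open whether Theorem 3 holds without composition-consistency, and whether it holds when participation only rules out improvements in the sense of stochastic dominance.

## References

J. Bartholdi, C. Tovey, and M. Trick. Voting schemes for which it can be difficult to tell who won the election. *Social Choice and Welfare* 6, 1989.

F. Brandl and F. Brandt. Consistent probabilistic social choice revisited. arXiv:2606.10998, 2026.

F. Brandl, F. Brandt, and J. Hofbauer. Welfare maximization entices participation. *Games and Economic Behavior* 114, 2019.

F. Brandl, F. Brandt, and H. G. Seedig. Consistent probabilistic social choice. *Econometrica* 84, 2016.

F. Brandl, F. Brandt, and C. Stricker. An analytical and experimental comparison of maximal lottery schemes. *Social Choice and Welfare* 58, 2022.

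F. Brandt, C. Dong, and D. Peters. Condorcet-consistent choice among three candidates. *Games and Economic Behavior* 153, 2025.

B. Can and T. Storcken. Update monotone preference rules. *Mathematical Social Sciences* 65, 2013.

P. C. Fishburn. Probabilistic social choice based on simple voting comparisons. *Review of Economic Studies* 51, 1984.

W. H. Holliday. The incompatibility of the Condorcet winner and loser criteria with positive involvement and resolvability. *Economics Letters* 262, 2026.

J. G. Kemeny. Mathematics without numbers. *Daedalus* 88, 1959.

G. Kreweras. Aggregation of preference orderings. In *Mathematics and Social Sciences I*, 1965.

G. Laffond, J. Lainé, and J.-F. Laslier. Composition-consistent tournament solutions and social choice functions. *Social Choice and Welfare* 13, 1996.

P. Lederer, D. Peters, and T. Wąs. The Squared Kemeny rule for averaging rankings. arXiv:2404.08474, 2024.

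D. C. McGarvey. A theorem on the construction of voting paradoxes. *Econometrica* 21, 1953.

H. Moulin. Condorcet's principle implies the no show paradox. *Journal of Economic Theory* 45, 1988.

H. P. Young. Social choice scoring functions. *SIAM Journal on Applied Mathematics* 28, 1975.

H. P. Young. Condorcet's theory of voting. *American Political Science Review* 82, 1988.

H. P. Young and A. Levenglick. A consistent extension of Condorcet's election principle. *SIAM Journal on Applied Mathematics* 35, 1978.
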